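\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\title[Torsors over varieties of linear spaces]{Universal torsors over varieties of linear spaces on intersections of two quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{coro}[prop]{Corollary}

\theoremstyle{definition}
\newtheorem{ques}[prop]{Question}
\newtheorem{rema}[prop]{Remark}

\newcommand{\bA}{\mathbb A}
\newcommand{\bG}{\mathbb G}
\newcommand{\bP}{\mathbb P}
\newcommand{\bZ}{\mathbb Z}

\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}

\newcommand{\ra}{\rightarrow}
\newcommand{\bir}{\stackrel{\sim}{\dashrightarrow}}

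\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cEnd}{\mathcal{E}\!\mathit{nd}}
\newcommand{\cHom}{\mathcal{H}\!\mathit{om}}

\begin{document}

\begin{abstract}
We prove that universal torsors over the variety of $(g-2)$-planes on a smooth
intersection of two quadrics in $\bP^{2g}$ are rational whenever they have a
rational point, for every $g\ge 2$.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the rationality of universal torsors over a field $k$ of
characteristic zero. Colliot-Th\'el\`ene and Sansuc \cite[\S 2.8]{CTS87} asked
whether a universal torsor over a geometrically rational surface is rational
once it has a rational point. The answer is
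\begin{itemize}
\item{yes for conic bundles with four singular fibers \cite{CTSk};}
\item{yes for quartic del Pezzo surfaces, by a recent theorem of Tschinkel and
Zhang \cite{TZ};}
\item{no, in general, for conic bundles with six or more singular fibers and
for del Pezzo surfaces of degrees one and two \cite{STZ}.}
\end{itemize}
It is also negative for threefolds \cite[Rem.~2.8.18]{CTS87}. This makes the
quartic del Pezzo case look like an accident of small dimension, and so does
its proof. The projectivized torsor is a sevenfold in $\bP^{15}$ with one
apparent double point, so projection from a general tangent space is
birational.

We show that this case is the first of an infinite series. Let
$X\subset \bP^{2g}$ be a smooth complete intersection of two quadrics, and let
$F_r(X)$ be its variety of $r$-planes. Then $F_{g-2}(X)$ is a geometrically
rational Fano variety of dimension $2g-2$ and geometric Picard rank $2g+2$.
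For $g=2,3,4$ it is the quartic del Pezzo surface itself, the variety of lines
on $X\subset \bP^6$, and the variety of planes on $X\subset \bP^8$. For each
universal torsor $\cT$ over $F_{g-2}(X)$ with a rational point, we construct
birational maps over $k$
$$\cT \bir F_{g-3}(X)\times \bA^8 \bir \Gr(g-2,g+2)\times \bA^8.$$
Thus $\cT$ is rational (see Theorem~\ref{theo:main}). It follows that
$F_{g-2}(X)$ is stably rational exactly when it has a rational point and its
geometric Picard group is stably permutation, and that $R$-equivalence on it
agrees with rational equivalence. For conic bundles with many singular fibers,
where the original question has a negative answer, we get stable rationality
of the torsors over an explicit Hilbert scheme of points (see
Corollary~\ref{coro:conic}).

The method of \cite{TZ} is not available for $g>2$. The Cox ring has $2^{2g}$
generators \cite{CaTe}, so the projectivized torsor is a variety of dimension
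$4g-1$ in $\bP^{2^{2g}-1}$, too small for its secant lines to fill the ambient
space. We work instead with modules over the Clifford algebra of the pencil. A
$(g-2)$-plane gives a rank-two bundle on an orbifold curve, and the torsor
records an identification of this bundle with a fixed one at the orbifold
points. Gluing the two bundles gives a bundle of rank four. The main point is
that, generically, the glued bundle comes from a $(g-3)$-plane, and that the
gluings producing a given bundle are parametrized by $\bP^7$.

Several ingredients are known. The Clifford algebra and the orbifold curve
appear in work of Kapranov \cite{Kap} and Kuznetsov \cite{Kuz}, and modules
attached to isotropic subspaces in work of Addington \cite{Add}. Casagrande
\cite{Cas} identified $F_{g-2}(X)$, over the complex numbers, with a moduli
space of parabolic bundles. The rationality of $F_{g-3}(X)$ in the presence of
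a $(g-2)$-plane is due to Ji and Suzuki \cite{JS}. What is new here is the
passage from the torsor to $F_{g-3}(X)$.

Our starting point was the paper of Hassett and Tschinkel \cite{HT} on
intersections of three quadrics, which was prompted by the torsors of the case
$g=2$. We return to three quadrics at the end. We do not settle the question
of Colliot-Th\'el\`ene and Sansuc for cubic surfaces.

Section~\ref{sect:main} states the theorem and splits its proof into three
steps, the first of which is a linear projection.
Section~\ref{sect:clifford} constructs the vector bundles attached to linear
subspaces. Section~\ref{sect:framing} describes the torsor in terms of these
bundles, and Section~\ref{sect:gluing} carries out the gluing. The
applications are in Section~\ref{sect:appl}.

\section{Rationality of the torsors}
\label{sect:main}

Fix $g\ge 2$ and put $n=2g+1$. Let $V$ be a $k$-vector space of dimension $n$
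and
$$X=\{q_0=q_1=0\}\subset \bP(V)$$
a smooth complete intersection of two quadrics. A subspace $U\subset V$ is
{\em isotropic} if $\bP(U)\subset X$. A bar denotes base change to an
algebraic closure $\bar k$. We use the following facts:
\begin{itemize}
\item{over $\bar k$ the pencil can be diagonalized, and it has $n$ distinct
singular members, each of corank one and with vertex outside $X$ \cite{Reid};}
\item{for $0\le r\le g-2$, the variety $F_r(X)$ is smooth and geometrically
connected of dimension $2(r+1)(g-r-1)$ \cite{Reid,DebMan};}
\item{$\bar X$ contains exactly $2^{2g}$ planes of dimension $g-1$
\cite{Reid};}
\item{$F_{g-2}(\bar X)$ is a rational Fano variety, with Picard group free of
rank $n+1$ \cite{Cas,AC}.}
\end{itemize}
With the convention $F_{-1}(X)=\Spec k$, we abbreviate
$$F=F_{g-2}(X), \quad F'=F_{g-3}(X),$$
so that $\dim F=n-3$ and $\dim F'=2n-10$.

Let $T$ be the $k$-torus with character group $\Pic(\bar F)$. A torsor over
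$F$ under a $k$-torus has a {\em type}, which is a homomorphism from the
character group of the torus to $\Pic(\bar F)$. Two torsors of the same type
differ by a torsor over $k$ \cite[\S 2.0]{CTS87}. A $T$-torsor is
{\em universal} if its type is the identity.

\begin{theo} \label{theo:main}
Let $k$ be a field of characteristic zero, $X\subset \bP^{2g}$, $g\ge 2$, a
smooth complete intersection of two quadrics, and $\cT$ a universal torsor
over $F_{g-2}(X)$ with $\cT(k)\neq \emptyset$. Then $\cT$ is birational over
$k$ to $F_{g-3}(X)\times \bA^8$, and is rational over $k$.
\end{theo}

\begin{proof}
Let $U_0\in F(k)$ be the image of a rational point of $\cT$. It is an
isotropic subspace of dimension $g-1$, and stays fixed through
Section~\ref{sect:gluing}. Proposition~\ref{prop:torsor} shows that $\cT$ is a
$\bG_m$-torsor over a variety $Y$ of framed bundles, hence is birational to
$Y\times \bA^1$. By Proposition~\ref{prop:birational}, $Y$ is birational to
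$F'\times \bP^7$. Finally, $F'$ is rational by
Proposition~\ref{prop:projection}.
\end{proof}

The rationality of $F'$ is proved in \cite{JS}. We give a direct argument,
which also provides a subspace transverse to $U_0$.

\begin{prop} \label{prop:projection}
The open subset
$$F'_{\circ}=\{U'\in F' : U'\cap U_0=0\}$$
is nonempty, and projection from $U_0$ maps it birationally to
$\Gr(g-2,V/U_0)$.
\end{prop}

\begin{proof}
Put $m=g-2$; we may assume $m\ge 1$. Identify $V/U_0$ with a complement to
$U_0$, and let $A\subset V/U_0$ have dimension $m$. The subspaces projecting
isomorphically onto $A$ are the graphs of linear maps $\varphi:A\ra U_0$. If
$b_j$ is the polar form of $q_j$, the graph is isotropic when
$$q_j(x)+b_j(x,\varphi(x))=0, \quad x\in A,\ j=0,1.$$
These are $m(m+1)$ linear equations in $m(m+1)$ unknowns. Since $F'$ is
irreducible of dimension $4m=\dim \Gr(m,m+4)$, it suffices to show that the
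homogeneous system has only the zero solution for general $A$.

No vertex of a quadric in the pencil lies on $X$, so the polar forms give a
surjection of bundles on $\bP^1$
$$(V/U_0)\otimes \cO \ra U_0^*\otimes \cO(1).$$
Its kernel has rank three and sweeps out a cone of dimension at most four. A
general $A$, having codimension four, meets this cone only at the origin. We
then get an exact sequence
$$0\ra A\otimes \cO(-1)\ra U_0^*\otimes \cO \ra \cO(m)\ra 0$$
with $U_0^*=H^0(\cO(m))$, which is the standard resolution of $\cO(m)$. Thus
we may identify $A$ and $U_0^*$ with the polynomials in a variable $u$ of
degrees $<m$ and $\le m$, so that $b_0(x,-)=x$ and $b_1(x,-)=ux$. In terms of
$\varphi_{i,j}=\langle \varphi(u^i),u^j\rangle$, the homogeneous system is
$$\varphi_{i,j}+\varphi_{j,i}=0, \quad \varphi_{i,j+1}+\varphi_{j,i+1}=0,
\quad 0\le i,j<m.$$
It gives $\varphi_{i,j+1}=\varphi_{i+1,j}$ whenever both sides are defined, so
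$\varphi_{i,j}$ depends only on $i+j$. The same equations now force
$\varphi=0$.
\end{proof}

\section{Clifford modules}
\label{sect:clifford}

\subsection{The orbifold curve}
Let $R=k[s,t]$, let $q=sq_0+tq_1$, and let $B$ be the Clifford algebra of $q$
over $R$. We grade $B$ by placing $V$ in degree one and $s,t$ in degree two.
Over $\bar k$, it is generated by anticommuting elements $e_1,\ldots,e_n$
whose squares $\ell_1,\ldots,\ell_n$ are pairwise nonproportional linear forms
in $s,t$. As $n$ is odd, the product $e_1\cdots e_n$ is central. The line it
spans is the image of $\bigwedge^n V$, so has a generator $z$ defined over
$k$. Then $z^2$ is a binary form of degree $n$ with distinct roots. Put
$$\cC=[(\Spec R[z]\setminus \{0\})/\bG_m].$$
This is a smooth orbifold curve, with coarse space $\pi:\cC\ra \bP^1$. Its
stabilizer is $\mu_2$ at the $n$ geometric points $p_1,\ldots,p_n$ of
$$D=\{z=0\},$$
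and is trivial elsewhere. We have
$$\cO_{\cC}(2)=\pi^*\cO_{\bP^1}(1), \quad \cO_{\cC}(n)=\cO_{\cC}(D), \quad
\pi_*\cO_{\cC}(n)=z\cdot \cO_{\bP^1}.$$
In particular, $\cO_{\cC}(1)$ has degree $1/2$.

The fiber at $p_i$ of a vector bundle $\cE$ on $\bar{\cC}$ splits under
$\mu_2$ into an even part $\cE^+_i$ and an odd part $\cE^-_i$, and
\begin{equation} \label{eqn:degree}
\deg \pi_*\cE=\deg \cE-\frac12\sum_i \dim \cE^-_i.
\end{equation}
The bundle $\cO_{\cC}(1)$ is odd at every $p_i$. The group $\Pic(\bar{\cC})$
is generated by the $p_i$, with relations $2p_i=2p_j$. Hence a line bundle is
determined by its degree and its parities, and its class is constant in
connected families. The only constraint on these data is that the number of
odd points be congruent modulo two to twice the degree. So there are
$2^{n-1}$ line bundles of each degree. See \cite{Borne} for bundles on such
curves.

The graded algebra $B$ defines a sheaf of algebras $\cB$ on $\cC$. On the open
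set where all $\ell_j$ with $j\neq i$ are invertible, $e_i$ can be expressed
through $z$ and the other $e_j$. There $B$ is the Clifford algebra over $R[z]$
of a nondegenerate form of rank $2g$. Thus $\cB$ is an Azumaya algebra of
degree $2^g$ (cf.\ \cite[\S 3]{Kuz}). Over $\bar k$ it splits at the generic
point, by Tsen's theorem. Choosing a $\cB$-stable lattice $\cV$ in the simple
module gives $\bar{\cB}=\cEnd(\cV)$. The functor $\cE\mapsto \cV\otimes \cE$
identifies coherent sheaves on $\bar{\cC}$ with coherent left
$\bar{\cB}$-modules. The bundle $\cV$ is unique up to a twist by a line
bundle.

\subsection{Bundles attached to linear subspaces}
For an isotropic subspace $U$ of dimension $m$, consider the graded left
module
$$S_U=B/BU.$$
Extend a basis of $U$ to a basis of $V$, and take the ordered monomials with
the elements of $U$ on the right. They show that $S_U$ is free over $R$, with
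$$S_U/(s,t)S_U=\textstyle{\bigwedge}(V/U).$$
Let $\cS_U$ be the associated $\cB$-module, and over $\bar k$ write
$$\cS_U=\cV\otimes E_U.$$
Then $E_U$ is a vector bundle of rank $2^{g-m}$. The construction works in
families, using the tautological subbundle on $F_{m-1}(X)$. If $U$ is a
hyperplane in an isotropic subspace $W$, right multiplication by $W$ gives an
exact sequence
\begin{equation} \label{eqn:flag}
0\ra E_W(-1)\otimes (W/U)\ra E_U\ra E_W\ra 0.
\end{equation}

\begin{prop} \label{prop:hom}
Let $U$ and $W$ be isotropic subspaces of $\bar V$.
\begin{enumerate}
\item $\Hom(E_U,E_W)$ is one-dimensional if $U\subset W$, and zero otherwise.
In particular, $E_U$ is simple and determines $U$.
\item If $U\cap W=0$ and $\dim U=m$, then $\dim \Hom(E_U,E_W(m))\le 1$.
\end{enumerate}
\end{prop}

\begin{proof}
As $S_W$ is free over $R$, the sections of $\cS_W(d)$ are the elements of
$S_W$ of degree $d$. Therefore
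\begin{equation} \label{eqn:hom}
\Hom(E_U,E_W(d))=\{c\in (S_W)_d : Uc=0\}.
\end{equation}
Taking $d=0$ gives (1). For (2), filter $S_W$ by the powers of the ideal
$(s,t)$. The associated graded module is $\bigwedge(V/W)\otimes R$, on which
$V$ acts by exterior multiplication. If $c\neq 0$ has degree $m$ and $Uc=0$,
then its initial form lies in $\bigwedge^{m-2j}(V/W)\otimes R_{2j}$ for some
$j\ge 0$ and is killed by $U$. Since $U$ injects into $V/W$, this form is
divisible by a generator of $\bigwedge^m U$, and so $j=0$. Hence reduction
modulo $(s,t)$ embeds the space (\ref{eqn:hom}) in the line $\bigwedge^m U$.
\end{proof}

We set
$$E_0=E_{U_0}, \quad \delta=\det E_0.$$

\begin{prop} \label{prop:det}
\
\begin{enumerate}
\item As $\Pi$ runs over the isotropic subspaces of dimension $g$, the
$E_{\Pi}$ run over all line bundles of one fixed degree.
\item For $U\in F(\bar k)$ we have $\det E_U\simeq \delta$, and $\delta$ is
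odd at every $p_i$.
\item For $U'\in F'(\bar k)$ we have $\det E_{U'}\simeq \delta^{2}(-2)$.
\end{enumerate}
\end{prop}

\begin{proof}
The modules $S_{\Pi}$ share a Hilbert function, so the $E_{\Pi}$ have the same
degree. They are pairwise nonisomorphic by Proposition~\ref{prop:hom}, and
there are $2^{2g}=2^{n-1}$ of them. This proves (1). Since $\bar F$ and
$\bar F'$ are connected, the determinants in (2) and (3) are constant. We
compute them from (\ref{eqn:flag}). For $U\subset \Pi$ we get
$\det E_U=E_{\Pi}^{2}(-1)$, which is odd at every $p_i$. For $U'\subset U_0$
we get $\det E_{U'}=\det(E_0(-1))\otimes \det E_0$.
\end{proof}

\subsection{Symplectic forms}
The next statement reflects the isomorphism
$\operatorname{Spin}_5\simeq \operatorname{Sp}_4$.

\begin{prop} \label{prop:symplectic}
For $U'\in F'(\bar k)$, the rank-four bundle $E_{U'}$ has a perfect
alternating pairing with values in $\delta(-1)$. Up to a scalar, this pairing
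is canonical and varies algebraically with $U'$. The even and odd parts of
$E_{U'}$ at each $p_i$ have dimension two.
\end{prop}

\begin{proof}
Let $\cN=U'^{\perp}/U'$, the orthogonal being taken in
$\bar V\otimes \cO_{\bP^1}$ with respect to $q$. As $U'$ contains no vertex,
$\cN$ is a bundle of rank five on which $q$ has corank at most one at each
point. A local section $w$ of $U'^{\perp}$ anticommutes with $U'$, so right
multiplication by $w$ preserves $\cB U'$. It defines a map
$$w:E_{U'}\ra E_{U'}(1), \quad w\circ w=q(w),$$
which depends only on the image of $w$ in $\cN$.

Near any point of $\bP^1$, choose an orthogonal basis $w_1,\ldots,w_5$ of
$\cN$ with $q(w_1),\ldots,q(w_4)$ invertible. On an \'etale chart of
$\bar{\cC}$ trivializing $\cO_{\cC}(1)$, we view the $w_j$ as endomorphisms of
$E_{U'}$. The Clifford algebra on $w_1,\ldots,w_4$ is Azumaya of degree four,
so it maps isomorphically onto $\cEnd(E_{U'})$. Put $\eta=w_1w_2w_3w_4$. An
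endomorphism anticommuting with $w_1,\ldots,w_4$ is a multiple of $\eta$, as
its product with $\eta^{-1}$ is central. This applies to $w_5$.

Let $\tau$ be the anti-involution of $\cEnd(E_{U'})$ fixing $w_1,\ldots,w_4$.
Its fixed elements are spanned by
$$1,\ w_1,\ w_2,\ w_3,\ w_4,\ \eta.$$
So $\tau$ fixes all of $\cN$, and it is the only anti-involution that does.
It is therefore defined globally on $\bar{\cC}$, and in families over
$\bar F'$. Its fixed part has rank six, so it is adjoint to a perfect
alternating pairing with values in a line bundle $\omega$.

It remains to identify $\omega$. Let $\gamma$ be the action of $-1\in \mu_2$
on the fiber of $E_{U'}$ at $p_i$. Because $\cO_{\cC}(1)$ is odd, $\gamma$
anticommutes with the $w_j$. Hence $w_1$ exchanges its two eigenspaces, and
$\gamma$ is a multiple of $\eta$. We get $\tau(\gamma)\gamma=\gamma^2=1$,
which says that $\omega$ is even at $p_i$. By Proposition~\ref{prop:det}, the
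bundle $\delta(-1)$ is also even at every $p_i$, and
$$\omega^2\simeq \det E_{U'}\simeq (\delta(-1))^2.$$
Having the same degree and parities, $\omega$ and $\delta(-1)$ are isomorphic.
\end{proof}

\section{Framings along the orbifold points}
\label{sect:framing}

Let $E$ be a rank-two bundle on $\bar{\cC}$ with $\det E\simeq \delta$. As
$\delta$ is odd, each $E^{\pm}_i$ is a line. A {\em framing} of $E$ is an
isomorphism
$$\xi:E|_D\ra E_0|_D$$
whose determinant is the restriction of an isomorphism $\det E\ra \delta$. The
framings of $E$ form a torsor under the torus
$$T_1=\{(\lambda_i^+,\lambda_i^-)_{i=1,\ldots,n}\in \bG_m^{2n} :
\lambda_i^+\lambda_i^- \text{ is independent of } i\},$$
of dimension $n+1$.

A framing of $E_U$ is a particular kind of isomorphism of $\bar{\cB}$-modules
$\cS_U|_D\ra \cS_{U_0}|_D$. The scheme of all such isomorphisms, for varying
$U\in F$, is defined over $k$. Changing $\cV$ twists $E_U$ and $E_0$ by the
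same line bundle, which does not affect the condition on the determinant. This
condition is therefore invariant under the Galois group. Hence $T_1$ descends
to a $k$-torus containing the scalars $\bG_m$, and the pairs $(U,\xi)$ form a
$T_1$-torsor $Y_1\ra F$ over $k$. Put
$$T_0=T_1/\bG_m, \quad Y=Y_1/\bG_m.$$
Then $Y\ra F$ is a $T_0$-torsor with $\dim Y=2n-3$, and the identity framing
is a rational point over $U_0$.

\begin{prop} \label{prop:torsor}
The type of $Y$ induces an exact sequence of $k$-tori
$$1\ra \bG_m\ra T\ra T_0\ra 1.$$
If $\cT$ is a universal torsor with a rational point over $U_0$, then
$\cT/\bG_m\simeq Y$.
\end{prop}

\begin{proof}
Up to a sign fixed by conventions, the type of $Y_1$ sends the character
$\lambda_i^{\pm}$ to the line bundle on $\bar F$ with fiber $(E_U)_i^{\pm}$.
Taking degrees of these line bundles, each curve in $\bar F$ defines a
cocharacter of $T_1$. Write $(b;a_1,\ldots,a_n)\in \bZ^{n+1}$ for the
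cocharacter pairing to $a_i$ with $\lambda_i^+$ and to $b-a_i$ with
$\lambda_i^-$. The scalars correspond to $(2;1,\ldots,1)$.

Let $\Pi$ be isotropic of dimension $g$, and let $L_{\Pi}\subset \bar F$ be a
pencil of hyperplanes $U\subset \Pi$. The line bundle $\Pi/U$ has degree one
on $L_{\Pi}$. By (\ref{eqn:flag}), the line $(E_U)^{\pm}_i$ with the same
parity as $E_{\Pi}$ has degree zero on $L_{\Pi}$, and the other has degree
one. Thus $L_{\Pi}$ gives the cocharacter $(1;a_1,\ldots,a_n)$, where $a_i=1$
if $E_{\Pi}$ is odd at $p_i$ and $a_i=0$ otherwise. By
Proposition~\ref{prop:det}(1), we obtain exactly the vectors
$$(1;a), \quad a\in \{0,1\}^n, \quad \textstyle{\sum_i} a_i
\text{ of a fixed parity}.$$
Their differences generate all $(0;a)$ with $\sum a_i$ even. Since $n$ is odd,
the vector $(2;1,\ldots,1)-2(1;a)$ is of the form $(0;a')$ with $\sum a'_i$
odd. Hence these cocharacters and the scalars generate $\bZ^{n+1}$, and the
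curves $L_{\Pi}$ generate the cocharacter group of $T_0$.

It follows that the type of $Y$ is injective with torsion-free cokernel. As
$\Pic(\bar F)$ has rank $n+1$, the cokernel is $\bZ$. The sum of the
cocharacters of all the $L_{\Pi}$ is a multiple of $(2;1,\ldots,1)$, so the
image of the type has degree zero on $\sum L_{\Pi}$. The Pl\"ucker class is
therefore nonzero in the cokernel, and the Galois group acts trivially there.
This gives the exact sequence.

Now $\cT/\bG_m$ and $Y$ are $T_0$-torsors of the same type, both trivial over
$U_0$. So they are isomorphic.
\end{proof}

\section{The gluing construction}
\label{sect:gluing}

\subsection{Maps to the fixed bundle}
Fix $U'\in F'_{\circ}(\bar k)$ and put
$$G=E_{U'}(-g), \quad \cH=\cHom(G,E_0).$$
By Proposition~\ref{prop:symplectic}, $G$ has a perfect alternating pairing
$\langle\, ,\rangle$ with values in $\delta(-n)$. A local map $c:G\ra E_0$ has
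an adjoint
$$c^*:E_0(-n)\ra G, \quad \langle c^*a,y\rangle=a\wedge cy.$$
The expression $a\wedge cc^*b=\langle c^*a,c^*b\rangle$ is alternating in $a$
and $b$. As $E_0$ has rank two, this means that $cc^*$ is multiplication by a
section of $\cO_{\cC}(n)$. For local sections $c$ of $\pi_*\cH$ we may thus
write
\begin{equation} \label{eqn:Q}
cc^*=Q(c)\,z,
\end{equation}
where $Q$ is a quadratic form on $\pi_*\cH$ with values in $\cO_{\bP^1}$.

\begin{prop} \label{prop:eight}
The space $\Hom(G,E_0)$ has dimension eight. A general element $c$ is
surjective and satisfies $Q(c)\neq 0$.
\end{prop}

\begin{proof}
We have $\deg G=2\deg \delta-n$, whence $\deg \cH=2n$. The odd part of $\cH$
has dimension four at each $p_i$. By (\ref{eqn:degree}), the rank-eight bundle
$\pi_*\cH$ has degree zero. At the generic point, $Q$ is the tensor product of
two symplectic forms, so it is nondegenerate. Its discriminant is then a
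nonzero section of a line bundle of degree zero. Hence $Q$ is nondegenerate
everywhere, and $\pi_*\cH$ is self-dual. By Proposition~\ref{prop:hom}(2),
$$h^0(\pi_*\cH\otimes \cO_{\bP^1}(-1))=\dim \Hom(E_{U'},E_0(g-2))\le 1.$$
This leaves two possibilities:
$$\pi_*\cH\simeq \cO^{8} \quad \text{or} \quad
\pi_*\cH\simeq \cO(1)\oplus \cO^{6}\oplus \cO(-1).$$
In both cases $h^0=8$, and the global sections span a subspace of codimension
at most one in each fiber. Such a subspace is not totally isotropic, so the
constant $Q(c)$ is nonzero for general $c$. By (\ref{eqn:Q}), this $c$ is
surjective away from $D$.

The fiber of $\pi_*\cH$ at $\pi(p_i)$ surjects onto
$$\cH_i^+=\Hom(G_i^+,(E_0)_i^+)\oplus \Hom(G_i^-,(E_0)_i^-).$$
Each summand has dimension two, so both components of a general global section
are nonzero. Thus a general $c$ is surjective at $p_i$ as well.
\end{proof}

By (\ref{eqn:hom}), the spaces $\Hom(G,E_0)$ are the kernels of the linear
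maps
$$(S_{U_0})_g\ra U'^*\otimes (S_{U_0})_{g+1}.$$
They form a vector bundle of rank eight over $F'_{\circ}$, defined over $k$.
Let $P\ra F'_{\circ}$ be its projectivization. Then $P$ is birational to
$F'\times \bP^7$, and
$$\dim P=(2n-10)+7=2n-3=\dim Y.$$
Write $P_{\circ}\subset \bar P$ for the dense open subset where $c$ is
surjective and $Q(c)\neq 0$.

\subsection{From maps to framed bundles}
Given a framed bundle $(E,\xi)$, we glue it to $E_0$ by forming
$$E_0\times_{\xi}E=\{(a,e)\in E_0\oplus E : a|_D=\xi(e|_D)\}.$$

\begin{prop} \label{prop:glue}
Let $(U',[c])\in P_{\circ}(\bar k)$. Then $E=G/c^*(E_0(-n))$ is a rank-two
bundle with $\det E\simeq \delta$, and $c$ induces a framing $\xi$ of $E$.
There is an isomorphism
$$G\simeq E_0\times_{\xi}E$$
under which $c$ is the first projection.
\end{prop}

\begin{proof}
Since $c$ is surjective, $c^*$ identifies $E_0(-n)$ with the subbundle
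$(\ker c)^{\perp}$. So $E$ is locally free, and
$$\det E\simeq (\delta(-n))^2\otimes (\delta(-2n))^{-1}=\delta.$$
By (\ref{eqn:Q}), $cc^*$ vanishes on $D$. Therefore $c|_D$ factors through a
surjection $\xi:E|_D\ra E_0|_D$, which is an isomorphism.

To see that $\xi$ is a framing, consider the alternating form
$$\beta(x,y)=cx\wedge cy-Q(c)\,z\,\langle x,y\rangle$$
on $G$, with values in $\delta$. For a local section $a$ of $E_0(-n)$ we have
$$\beta(c^*a,y)=Q(c)\,z\,a\wedge cy-Q(c)\,z\,a\wedge cy=0.$$
Thus $\beta$ descends to a map $\det E\ra \delta$, whose restriction to $D$ is
$\det \xi$. Being a nonzero map between line bundles of the same degree, it is
an isomorphism.

Finally, $c$ and the quotient map define a homomorphism
$G\ra E_0\times_{\xi}E$. Both sides surject onto $E$. On the kernels we get
the map $E_0(-n)\ra E_0(-D)$ given by $Q(c)z$, which is an isomorphism.
\end{proof}

\subsection{Birationality and descent}

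\begin{prop} \label{prop:birational}
The varieties $Y$ and $P$ are birational over $k$. In particular, $Y$ is
birational to $F'\times \bP^7$.
\end{prop}

\begin{proof}
We first work over $\bar k$. Rank-two bundles on $\bar{\cC}$ with determinant
isomorphic to $\delta$ are equivalent to rank-two bundles of a fixed degree on
$\bP^1$, with a line in the fiber at each of $n$ points \cite{Borne}. They
form a smooth irreducible stack of dimension $n-4$. The stack $\cM$ of framed
bundles is a $T_1$-torsor over this stack, so it is smooth and irreducible of
dimension $2n-3$. The automorphisms of $(E,\xi)$ are the elements of
$$1+H^0(\cEnd(E)(-D)).$$
Hence the framed bundles without nontrivial automorphisms form an open
substack $M\subset \cM$, which is an algebraic space. Note that rescaling
$\xi$ does not change the isomorphism class of $(E,\xi)$.

By Proposition~\ref{prop:hom}(1), the rule $(U,\xi)\mapsto (E_U,\xi)$ defines
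a morphism
$$\bar Y\ra M$$
which is injective on points.

The construction of Proposition~\ref{prop:glue} uses the pairing on $G$ only
through the subbundle $(\ker c)^{\perp}$. By
Proposition~\ref{prop:symplectic}, it therefore works in families. The framed
bundle $(E,\xi)$ determines the pair $(G,c)$ up to isomorphism. As $G$ is
simple and determines $U'$, we recover the point $(U',[c])$. An automorphism
of $(E,\xi)$ induces an automorphism of $G$ preserving $c$. The latter is a
scalar, hence the identity, and so is the former because $G$ surjects onto
$E$. We obtain a second morphism
$$P_{\circ}\ra M$$
which is injective on points.

The spaces $\bar Y$, $P_{\circ}$, and $M$ are irreducible of the same
dimension, and the characteristic is zero. So both morphisms are birational,
and they give a birational map
$$\Phi:\bar P\bir \bar Y.$$

It remains to show that $\Phi$ commutes with the Galois action. Take
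$(U',[c])\in P_{\circ}(\bar k)$ and $(U,[\xi])\in Y(\bar k)$ with $U\neq U_0$.
We claim that they have the same image in $M$ if and only if there is an
isomorphism of $\bar{\cB}$-modules
\begin{equation} \label{eqn:descent}
\cS_{U'}(-g)\simeq \cS_{U_0}\times_{\xi}\cS_U
\end{equation}
taking $c$ to the first projection. One direction is
Proposition~\ref{prop:glue}. Conversely, such an isomorphism identifies $G$
with $E_0\times_{\xi}E_U$, and $\ker c$ with $E_U(-n)$. The two maps
$E_0(-n)\ra G$ given by
$$a\mapsto Q(c)^{-1}c^*a \quad \text{and} \quad a\mapsto (za,0)$$
agree after composition with $c$. Their difference lies in
$$\Hom(E_0(-n),E_U(-n)),$$
which is zero by Proposition~\ref{prop:hom}(1). Thus the construction of
Proposition~\ref{prop:glue} returns $(E_U,\xi)$, proving the claim.

Condition (\ref{eqn:descent}) involves neither $\cV$ nor the symplectic form,
and is invariant under the Galois group. Hence $\Phi$ is defined over $k$.
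\end{proof}

This completes the proof of Theorem~\ref{theo:main}.

\begin{rema}
For $g=2$ we have $U'=0$, and $P$ is the projectivization of the
eight-dimensional space $(B/BU_0)_2$. We obtain a new proof of
\cite[Th.~1.1]{TZ}. It does not use the equations of the Cox ring, and any
rational point may serve as $U_0$.
\end{rema}

\section{Applications}
\label{sect:appl}

\subsection{Stable rationality and $R$-equivalence}
The deductions in this subsection follow \cite{BCTSSD} and
\cite[\S 2.8]{CTS87}.

\begin{coro} \label{coro:stable}
Let $X\subset \bP^{2g}$, $g\ge 2$, be a smooth complete intersection of two
quadrics, and $F=F_{g-2}(X)$.
\begin{enumerate}
\item $F$ is stably rational if and only if $F(k)\neq \emptyset$ and
$\Pic(\bar F)$ is a stably permutation Galois module.
\item Two points of $F(k)$ are $R$-equivalent if and only if they are
rationally equivalent.
\item If $k$ is finitely generated, then $F(k)/R$ is finite, and $F(k)$ is
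the union of the images of the rational points of finitely many smooth
rational varieties.
\end{enumerate}
\end{coro}

\begin{proof}
The conditions in (1) are necessary by \cite[App.~2.A]{CTS87}. If they hold,
there is a universal torsor $\cT$ with a rational point. The torus $T$ is
stably rational and has no nontrivial torsors over fields. So $F\times T$ is
birational to $\cT$, which is rational.

For (2) and (3), we may assume $F(k)\neq \emptyset$. Evaluating a universal
torsor gives a map
$$F(k)\ra H^1(k,T).$$
It factors through rational equivalence \cite[Prop.~12]{CTS77}, and has finite
image when $k$ is finitely generated \cite[\S 2.7]{CTS87}. Each nonempty fiber
is the image of $\cT(k)$ for some universal torsor $\cT$. Choose a smooth
compactification of $\cT$ mapping to $F$. It is rational by
Theorem~\ref{theo:main}, so its rational points are all $R$-equivalent
\cite[Prop.~10]{CTS77}.
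\end{proof}

\subsection{Conic bundles}
Let $S\ra \bP^1$ be a conic bundle, with $S$ smooth and projective and with
$d\ge 4$ singular geometric fibers, each a pair of lines. For every $d\ge 6$
there are examples where a universal torsor over $S$ has a rational point but
is not stably rational \cite[Th.~1.1]{STZ}. This cannot happen for the
following Hilbert scheme, which parametrizes pairs of points when $d=6$ or
$7$.

\begin{coro} \label{coro:conic}
Assume that $d$ is odd, or that $S$ has a rational point on a smooth fiber.
Put $m=\lfloor d/2\rfloor-1$. Then every universal torsor over $\Hilb^m(S)$
with a rational point is stably rational.
\end{coro}

\begin{proof}
If $d$ is even, blow up the given point. We obtain a birational conic bundle
with $n=2g+1$ singular fibers, where $g=m+1$. Choose a coordinate $t$ for
which the fiber at infinity is smooth, and let $f(t)$ be the polynomial of
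degree $n$ defining the singular fibers. Let $\varphi$ be a ternary form over
$k(t)$ defining the generic fiber, scaled to have determinant $f$ modulo
squares. Its second residue has rank one at the zeros of $f$, and vanishes at
the other points of $\bA^1$. At infinity, $\varphi$ is $t$ times a unimodular
form.

Let $\theta$ be the class of $t$ in $A=k[t]/(f)$. For a suitable
$\alpha\in A^{\times}$, the pencil
$$q(x)=\Tr_{A/k}(\alpha(t-\theta)x^2), \quad x\in A,$$
has the same second residues on $\bA^1$ as $\varphi$. Its base locus
$X\subset \bP^{2g}$ is smooth, as $f$ is separable. By Milnor's exact sequence
\cite[Ch.~IX]{Lam}, the Witt class of $q-\varphi$ comes from $k$. Its first
residue at infinity is zero, so the class is zero. Thus $q$ is the sum of
$\varphi$ and $g-1$ hyperbolic planes. By Amer's theorem \cite{Amer}, the
pencil has an isotropic subspace $U_0$ of dimension $g-1$ over $k$. By Witt
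cancellation, the conic bundle defined by $U_0^{\perp}/U_0$ is birational to
$S$. Ji and Suzuki \cite{JS} prove that $F_{g-2}(X)$ is birational to the
$(g-1)$-st symmetric power of this conic bundle. So $\Hilb^m(S)$ is birational
to $F_{g-2}(X)$.

A universal torsor over $\Hilb^m(S)$ is therefore stably birational to a
universal torsor $\cT$ over $F_{g-2}(X)$ \cite[\S 2.9]{CTS87}. Suppose that
the former has a rational point. Compactify the fibers of $\cT$ by a smooth
projective toric variety. By the Lang--Nishimura lemma, one of the
compactified fibers has a rational point. A torsor under a torus is trivial
when a smooth compactification of it has a rational point. Hence
$\cT(k)\neq \emptyset$, and Theorem~\ref{theo:main} applies.
\end{proof}

\subsection{Intersections of three quadrics}
Let $Z\subset \bP^{2g}$ be a smooth complete intersection of three quadrics
containing a $(g-2)$-plane over $k$. The pencils in its net are parametrized
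by a projective plane, with function field $K$. By Bertini's theorem, the
generic pencil has a smooth base locus $X$ over $K$, and $X$ contains the
given plane. By Theorem~\ref{theo:main}, the universal torsor over
$F_{g-2}(X)$ which is trivial at that plane is rational over $K$. Its function
field is thus purely transcendental over $k$, of transcendence degree $4g+2$.
Two cases have a simple meaning in terms of $Z$.

\

\noindent
{$\mathbf{g=3}$}:
Here $Z\subset \bP^6$ is a threefold containing a line. Two general points of
$Z$ span a line, which lies in the base locus of a unique pencil. Conversely,
a line in that base locus and not in $Z$ meets $Z$ in a scheme of length two.
So $F_1(X)$ has the same function field as $\Hilb^2(Z)$. We obtain a dominant
map
$$\bA^{14}\dashrightarrow \Hilb^2(Z)$$
whose generic fiber is birational to a torsor under a torus of dimension
eight.

\

\noindent
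{$\mathbf{g=4}$}:
Here $Z\subset \bP^8$ is a fivefold containing a plane. For general $Z$, this
asks that one of the $1024$ planes counted in \cite{HT} be defined over $k$. A
plane in the base locus of a pencil and not in $Z$ meets $Z$ in a conic, and
the conic determines both the plane and the pencil. So the function field of
$F_2(X)$ is that of an eight-dimensional component of the space of conics on
$Z$. This component is dominated by $\bA^{18}$, with generic fiber birational
to a torsor under a torus of dimension ten.

\begin{ques}
In \cite{TZ}, the case $g=2$ leads to smooth stably rational cubic threefolds.
Is some smooth complex intersection of three quadrics in $\bP^6$ stably
rational? The case $g=3$ reaches its Hilbert square, but not the threefold
itself.
\end{ques}

\end{document}
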